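\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\wH}{\widetilde{\mathrm{H}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
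\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\sto}{\stackrel{\sim}{\to}}

\title{\large\textbf{Integral Cycles for Hodge Isometries of Cubic Fourfolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hodge isometries between the transcendental lattices of cubic fourfolds, such as those coming from Fourier--Mukai partners, are known to be algebraic with rational coefficients. We show that the denominator is at most $2$. There is no denominator on the Fano varieties of lines, nor when one of the cubics is universally $\CH_0$-trivial, for instance special of discriminant not divisible by $4$. In the latter case, Fourier--Mukai partners have isomorphic integral Chow motives. We also show that universal $\CH_0$-triviality depends only on the transcendental lattice.
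\end{abstract}

\section{Introduction}

This note is about the denominators of the cycles which relate two cubic fourfolds with the same transcendental lattice. They turn out to be controlled by zero-cycles, so we begin with some definitions. Let $X \subset \IP^5$ be a smooth complex cubic fourfold. Write $A(X) \subset \rH^4(X,\IZ)$ for the lattice of Hodge classes and $T(X)$ for its orthogonal complement, the \textbf{transcendental lattice}. Fix a point $x_0 \in X$. The \textbf{torsion order} $m_X$ is the least positive integer $m$ such that $m(\Delta_X - X \times x_0)$ is rationally equivalent to a cycle supported on $D \times X$ for some closed $D \subsetneq X$. Since $X$ has a unirational parametrization of degree $2$, we have
$$ m_X \in \{1,2\}. $$
Moreover, $m_X = 1$ if and only if $X$ is \textbf{universally $\CH_0$-trivial}, i.e., $\CH_0(X_K) = \IZ$ for every field $K \supseteq \IC$ (see \cite{ACP}). Chow groups have integral coefficients unless otherwise indicated.

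\begin{theorem}
\label{thm: main}
Let $X, Y$ be smooth complex cubic fourfolds and let $\tau : T(X) \sto T(Y)$ be a Hodge isometry. Then $m_X = m_Y$, and there is a cycle $Z \in \CH^4(X \times Y)$ which acts on $T(X)$ as $m_X \tau$.

In particular, $2\tau$ is always induced by an integral cycle. If one of $X, Y$ is universally $\CH_0$-trivial, then so is the other, and $\tau$ is induced by an integral cycle.
\end{theorem}

By a theorem of Voisin \cite[Thm~5.6]{VoisinCH0}, the last hypothesis holds on every Hassett divisor $\mathcal{C}_d$ with $4 \nmid d$. It can be dropped if we replace $X$ by its Fano variety of lines $F_X$. Let $P_X : \rH^4(X,\IZ) \to \rH^2(F_X,\IZ)$ be the Abel--Jacobi map, which identifies $T(X)$ with the transcendental lattice of $F_X$ up to the sign of the pairing \cite{BD}.

\begin{theorem}
\label{thm: Fano}
For $X, Y, \tau$ as in Thm~\ref{thm: main}, there is a cycle $\Theta \in \CH^4(F_X \times F_Y)$ such that $\Theta \circ P_X = P_Y \circ \tau$ on $T(X)$.
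\end{theorem}

The main source of isometries is the Kuznetsov component $\Ku(X) := \langle \shO, \shO(1), \shO(2) \rangle^\perp \subset D^b(X)$. An equivalence $\Phi : \Ku(X) \sto \Ku(Y)$ is \textbf{Fourier--Mukai} if the composition $D^b(X) \to \Ku(X) \to \Ku(Y) \subset D^b(Y)$ is given by a kernel on $X \times Y$, where the first arrow is left adjoint to the inclusion. In this case $X$ and $Y$ are called \textbf{Fourier--Mukai partners}, and the Mukai vector of the kernel induces a Hodge isometry $\tau_\Phi : T(X) \sto T(Y)$ \cite[Prop.~3.4]{Huy}.

\begin{theorem}
\label{thm: motive}
Let $\Phi : \Ku(X) \sto \Ku(Y)$ be a Fourier--Mukai equivalence. Then $\tau_\Phi$ is induced by an isomorphism $\fh(X) \sto \fh(Y)$ of Chow motives with coefficients in $\IZ[1/m_X]$.
\end{theorem}

Let us describe the proofs. A complex of sheaves on $X \times Y$ acts on $T(X)$ through its Chern character $\ch_4$, and passing to the integral class $c_4$ costs a factor of $3!$. There is no such cost if the complex is supported in codimension $4$. Exterior products of sheaves act trivially on $T(X)$, so we try to \textit{raise the codimension of the support} by subtracting them. The obstructions lie in Chow groups of small codimension, where they are accessible to a decomposition of the diagonal. We find that on $X \times W$ one can reach codimension $3$ for every smooth projective $W$, and that on $X \times Y$ one can reach codimension $4$ after multiplying by $m_X$ (Thm~\ref{thm: support}). Together with a lemma on discriminant groups, this leads to Thm~\ref{thm: motive}.

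An arbitrary isometry $\tau$ does not come with a kernel. We show by strong approximation that it always extends to the Mukai lattices (Lem.~\ref{lem: extend}). The Torelli theorem then makes $F_Y$ birational to a \textit{fine} moduli space of objects in $\Ku(X)$, and the universal object gives an integral family of $1$-cycles on $X$ parametrized by $F_Y$ (Thm~\ref{thm: family}). Since $1$-cycles on a cubic are universally generated by lines, this family can be composed with a decomposition of the diagonal of $Y$. The result is the cycle $Z$.

\begin{remark}
With rational coefficients, the algebraicity of $\tau$ follows from Markman's theorem on varieties of $\mathrm{K3}^{[n]}$-type \cite{MarkmanIsog}, and Thm~\ref{thm: motive} is due to Fu and Vial \cite{FV}, who also treat the multiplicative structure. The question of integral correspondences between Fourier--Mukai partners appears as \cite[Problem~2]{Report}, next to Huybrechts' conjecture that partners are birational. \textit{Our answer to it is not complete}: if $m_X = 2$, we do not decide whether $\tau$ itself is induced by an integral cycle on $X \times Y$. We also do not know whether cubic fourfolds with $m_X = 2$ exist.

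The use of a moduli space and a Torelli theorem to realize an isometry goes back to Mukai's work on K3 surfaces \cite{Mukai}. The vanishing theorems in \S\ref{sec: vanishing} follow the method of Bloch and Srinivas \cite{BS}. The universal generation by lines, and the idea of applying it to a decomposition of the diagonal, are due to Shen \cite{Shen}.
\end{remark}

\section{Correspondences from a Cubic Fourfold}

Varieties are smooth and projective over $\IC$, and $X, Y$ always denote cubic fourfolds. For equidimensional $V$ we set $\Corr^r(V,W) := \CH^{\dim V + r}(V \times W)$. An element of this group induces maps $\CH^i(V \times U) \to \CH^{i+r}(W \times U)$ for every $U$, and compatible maps on cohomology and on intermediate Jacobians. We denote all of them by the same letter. A cycle on $V \times W$ is \textbf{decomposable} if it is a linear combination of exterior products $a \times b$. A composition of correspondences is decomposable as soon as one of its factors is.

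The cohomology of $X$ is torsion-free and vanishes in odd degrees. Outside degree $4$ it is generated by the classes of $X$, a hyperplane section $h$, a line $l$, and the point $x_0$. The correspondence
$$ \pi_X := \Delta_X - X \times x_0 - x_0 \times X - h \times l - l \times h $$
is a symmetric idempotent which acts on cohomology as the projector onto $\rH^4(X,\IZ)$. It acts as zero on $\CH^0(X)$ and $\CH^1(X)$, and as the identity on $\CH^2(X)$.

Every class in $A(X)$ is algebraic by \cite[Thm~18]{VoisinIHC}. As $\rH^4(X,\IZ)$ is unimodular, we have $\rH^4(X,\IZ)/T(X) = A(X)^\vee$. Therefore
\begin{equation}
\label{eqn: AA}
\{ \text{Hodge morphisms } \rH^4(X,\IZ) \to \rH^4(Y,\IZ) \text{ killing } T(X) \} = \Hom(A(X)^\vee, A(Y)),
\end{equation}
and all elements of this group, which is $A(X) \otimes A(Y)$, are induced by decomposable cycles.

\subsection{Decomposition of the Diagonal}
The following standard lemma lets us resolve supports without introducing denominators.

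\begin{lemma}
\label{lem: support}
Let $W$ be connected of dimension $n$, and let $R$ be a cycle on $V \times W$ supported on $V \times D$ for some closed $D \subsetneq W$. Then $R = (\id \times j)_* R'$ for some morphism $j : S \to W$, with $S$ smooth projective of pure dimension $n-1$, and some cycle $R'$ on $V \times S$.
\end{lemma}
\begin{proof}
As $S$ may be disconnected, we can assume that $R$ is a prime cycle. Let $S_0$ be a resolution of its image in $W$. Then $R$ has a strict transform $R_0 \subset V \times S_0$, which is birational to $R$. Take $S = S_0 \times \IP^{\,n-1-\dim S_0}$ and $R' = R_0 \times \mathrm{pt}$.
\end{proof}

Apply the lemma to the transpose of the cycle in the definition of $m_X$, and compose with $\pi_X$ on both sides. We obtain a variety $S_X$ of pure dimension $3$ and correspondences
\begin{equation}
\label{eqn: factor}
\alpha_X \in \Corr^{-1}(X,S_X), \quad \beta_X \in \Corr^{1}(S_X,X) \quad \text{such that} \quad \beta_X \circ \alpha_X = m_X \pi_X .
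\end{equation}

\subsection{Vanishing Theorems}
\label{sec: vanishing}
We will use the following consequence of the Merkurjev--Suslin theorem (see \cite{Murre}): on any smooth projective complex variety, the Abel--Jacobi map is injective on the torsion of $\CH^2_{\hom}$.

\begin{theorem}
\label{thm: vanishing}
Let $W$ be connected, let $i \le 2$, and let $\gamma \in \CH^i(X \times W)$ be fixed by $\pi_X$. If $i \le 1$, then $\gamma = 0$. If $i = 2$, then $\gamma = a \times W$ for some $a \in \CH^2(X)$, and $\gamma = 0$ if $\gamma$ is homologically trivial.
\end{theorem}
\begin{proof}
The class of $\gamma$ lies in $\rH^4(X,\IZ) \otimes \rH^{2i-4}(W,\IZ)$. So it is zero for $i \le 1$. For $i = 2$ it is the class of $a \times W$, where $a$ is the restriction of $\gamma$ to a fiber $X \times w$. As $a \times W$ is fixed by $\pi_X$, it suffices in all cases to show that a homologically trivial $\gamma$ vanishes.

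This is clear for $i = 0$. For $i = 1, 2$, the projector $\pi_X$ acts as zero on $\rH^{2i-1}(X \times W,\IZ)$, hence on the corresponding intermediate Jacobian. Thus the Abel--Jacobi invariant of $\gamma$ is zero, which settles $i = 1$. For $i = 2$, the divisor class $\alpha_X(\gamma) \in \CH^1(S_X \times W)$ has trivial cohomology class and trivial Abel--Jacobi invariant, so it is zero. By (\ref{eqn: factor}) we get $m_X \gamma = 0$. Now $\gamma$ is a torsion element in the kernel of the Abel--Jacobi map, so $\gamma = 0$.
\end{proof}

Taking $W$ to be a point, we recover the fact that $\CH^2(X) = A(X)$.

\begin{corollary}
\label{cor: vanishing}
Let $\gamma \in \CH^i(X \times Y)$ be fixed by both $\pi_X$ and $\pi_Y$.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item If $i = 3$, then $m_X \gamma = 0$.
\item If $i = 4$ and $\gamma$ is torsion, then $m_X m_Y \gamma = 0$.
\end{enumerate}
\end{corollary}
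\begin{proof}
(a) The class of $\gamma$ has degree $6$ and lies in $\rH^4(X,\IZ) \otimes \rH^4(Y,\IZ)$, so it is zero. Hence $\alpha_X(\gamma) \in \CH^2(S_X \times Y)$ is homologically trivial and fixed by $\pi_Y$. It vanishes by Thm~\ref{thm: vanishing}, applied to the cubic $Y$ and the components of $S_X$. We conclude by (\ref{eqn: factor}).

(b) Since $\rH^8(X \times Y,\IZ)$ is torsion-free and $\rH^7(X \times Y,\IZ) = 0$, both the class and the Abel--Jacobi invariant of $\gamma$ vanish. The same then holds for the torsion cycle $\alpha_X \alpha_Y (\gamma) \in \CH^2(S_X \times S_Y)$, which is therefore zero. Now apply $\beta_X \beta_Y$.
\end{proof}

\subsection{Leading Terms}
Let $\Fil^\bullet K_0(V)$ be the filtration by codimension of support. We recall its basic properties from \cite[Ex.~15.1.5, 15.2.16]{Fulton}. Sending a subvariety to its structure sheaf defines a surjection $\CH^i(V) \to \Fil^i/\Fil^{i+1}$, which is compatible with products, flat pullbacks and proper pushforwards. A \textbf{leading term} of $\xi \in \Fil^i$ is any cycle $\gamma \in \CH^i(V)$ which maps to the class of $\xi$. It satisfies $\ch_i(\xi) = \gamma$ in $\CH^i(V)_\IQ$.

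Let $\shI \subset K_0(V \times W)$ be the subgroup generated by exterior products. These subgroups form a two-sided ideal for the convolution of kernels. A decomposable cycle of codimension $i$ is a leading term of an element of $\shI \cap \Fil^i$. Conversely, the Chern character of an element of $\shI$ is decomposable with rational coefficients. In particular, when $V = X$, each of its components acts as zero on $T(X)$.

\begin{theorem}
\label{thm: support}
\leavevmode
\begin{enumerate}[label=\upshape{(\alph*)}]
\item For every connected $W$ we have $K_0(X \times W) = \Fil^3 + \shI$.
\item We have $m_X K_0(X \times Y) \subseteq \Fil^4 + \shI$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\xi \in \Fil^i$ with $i \le 2$, and let $\gamma$ be a leading term. As $\Delta_X - \pi_X$ is decomposable, so is $\gamma - \pi_X(\gamma)$. By Thm~\ref{thm: vanishing}, so is $\pi_X(\gamma)$. Therefore $\gamma$ is decomposable and $\xi \in \Fil^{i+1} + \shI$. Apply this for $i = 0, 1, 2$ in turn.

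(b) By (a) it suffices to consider $\xi \in \Fil^3$, with leading term $\gamma$. Again $\gamma - \pi_X \pi_Y(\gamma)$ is decomposable, and $m_X \pi_X \pi_Y(\gamma) = 0$ by Cor.~\ref{cor: vanishing}(a). Hence $m_X \xi$ has a decomposable leading term.
\end{proof}

\subsection{Lines}
We view the universal line as a correspondence $P_X \in \Corr^{-1}(X,F_X)$. Shen \cite{Shen} proved that its transpose induces a surjection $\CH_0((F_X)_K) \to \CH_1(X_K)$ for every field $K \supseteq \IC$. We need this in the following form.

\begin{lemma}
\label{lem: lines}
For every $W$ and $\Gamma \in \Corr^{-1}(X,W)$, there is a $\Theta \in \Corr^0(F_X,W)$ such that $\Gamma$ and $\Theta \circ P_X$ induce the same map $T(X) \to \rH^2(W,\IZ)$.
\end{lemma}
\begin{proof}
We may assume that $W$ is connected, with function field $K$. The restriction of $\Gamma$ to $X_K$ is a $1$-cycle, so it comes from a zero-cycle on $(F_X)_K$. Let $\Theta$ be the closure of this zero-cycle in $F_X \times W$. By localization, $R := \Gamma - \Theta \circ P_X$ is supported on $X \times D$ for some closed $D \subsetneq W$. Write $R = (\id \times j)_* R'$ as in Lem.~\ref{lem: support}, so that $R' \in \CH^2(X \times S)$. For $t \in T(X)$, the value of $R'(t) \in \rH^0(S,\IZ)$ at a point $s$ is the intersection number of $t$ with the algebraic class $R'|_{X \times s}$, which is zero. Hence $R(t) = j_* R'(t) = 0$.
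\end{proof}

\section{From Isometries to Cycles}

Let $\wH(X)$ be the Mukai lattice of $\Ku(X)$, as defined by Addington and Thomas \cite[\S2]{AT}. It is an even unimodular lattice of signature $(4,20)$ with a Hodge structure of K3 type. Its lattice $N(X)$ of Hodge classes consists of classes of objects of $\Ku(X)$, and contains a distinguished copy $\langle \lambda_1, \lambda_2 \rangle$ of the root lattice $A_2$, with $\lambda_1^2 = \lambda_2^2 = 2$ and $\lambda_1 \cdot \lambda_2 = -1$. The Mukai vector identifies $A_2^\perp$ with $\rH^4_{\mathrm{prim}}(X,\IZ)$, and $N(X)^\perp$ with $T(X)$, reversing the sign of the pairing.

We will also use that the restriction of $P_X$ to $A_2^\perp$ extends to a Hodge isometry
\begin{equation}
\label{eqn: Fano lattice}
\lambda_1^\perp \sto \rH^2(F_X,\IZ).
\end{equation}
This is due to Addington \cite{Add}. Indeed, by \cite{BD} both sides are overlattices of index $3$ of $A_2^\perp \oplus \langle 6 \rangle$, and the two such overlattices are exchanged by $-1$ on $\langle 6 \rangle$.

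\subsection{Lattice Theory}
We write $D_L := L^\vee/L$ for the discriminant group of a lattice $L$.

\begin{lemma}
\label{lem: extend}
Every Hodge isometry $\tau : T(X) \sto T(Y)$ extends to a Hodge isometry $\wH(X) \sto \wH(Y)$.
\end{lemma}
\begin{proof}
Set $N := N(X)$ and $N' := N(Y)$. These lattices have the same signature $(2,r-2)$. As the Mukai lattices are unimodular, $\tau$ induces an isometry $\delta : D_N \sto D_{N'}$ of discriminant quadratic forms, and we have to lift $\delta$ to an isometry $N \sto N'$. If $r = 2$, then $N = N' = A_2$ and $\delta = \pm 1$, so there is nothing to prove.

Suppose that $r \ge 3$, so that $N$ is indefinite. We use a spinor norm argument of the kind developed by Miranda and Morrison \cite{MM}. By Witt cancellation we may identify $N_\IQ$ and $N'_\IQ$ with one quadratic space $V$. By \cite[Cor.~1.9.4, Thm~1.9.5]{Nikulin}, for each prime $p$ there is a $g_p \in \rO(V_p)$ which maps $N_p$ onto $N'_p$ and induces the $p$-part of $\delta$. Let $K_p \subseteq \rO(N_p)$ be the open subgroup acting trivially on the discriminant group. Then $g_p \in K_p = \rO(N_p)$ for almost all $p$, and it suffices to find $f \in \rO(V)$ with $f \in g_p K_p$ for all $p$.

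Let $\nu = (\det, \mathrm{sn})$, where the spinor norm is normalized so that the reflection $s_v$ has $\mathrm{sn}(s_v) = v^2/2$. If $v \in A_2 \otimes \IZ_p$ and $v^2/2$ is a unit, then $s_v \in K_p$. For $p \neq 3$, the form $v^2/2$ on $A_2 \otimes \IZ_p$ is the norm form of an \'etale quadratic $\IZ_p$-algebra, so it represents every unit. Hence
\begin{equation}
\label{eqn: spinor}
\nu(K_p) \supseteq \{\pm 1\} \times \IZ_p^\times/(\IZ_p^\times)^2 \quad \text{for } p \neq 3.
\end{equation}
Since $V$ is indefinite of dimension at least $3$, the map $\nu : \rO(V) \to \{\pm 1\} \times \IQ^\times/(\IQ^\times)^2$ is onto \cite[101:8]{OMeara}. Choose $f_0 \in \rO(V)$ such that $\det f_0 = \det g_3$ and such that, for every $p$, the $p$-adic valuations of $\mathrm{sn}(f_0)$ and $\mathrm{sn}(g_p)$ have the same parity. The sign of $\mathrm{sn}(f_0)$ is still free. As $-1$ generates $\IZ_3^\times/(\IZ_3^\times)^2$, we can choose it so that $\nu(f_0^{-1} g_3) = 1$.

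By (\ref{eqn: spinor}) there are now $k_p \in K_p$ with $\nu(f_0^{-1} g_p k_p) = 1$ for every $p$. Strong approximation for the kernel of $\nu$ \cite[104:4]{OMeara} gives an $f_1 \in \rO(V)$ which lies in $f_0^{-1} g_p K_p$ for all $p$. Take $f = f_0 f_1$.
\end{proof}

The next lemma will be used in \S\ref{sec: motives}.

\begin{lemma}
\label{lem: lift}
Let $\Lambda$ be $\IZ$ or $\IZ[1/2]$, and let $A$ be a nondegenerate lattice of rank $r$ which contains a vector of square $3$. Then every surjection $\Lambda^r \to D_A \otimes \Lambda$ lifts to an isomorphism of $\Lambda$-modules $\Lambda^r \sto A^\vee \otimes \Lambda$.
\end{lemma}
\begin{proof}
Choose a basis of $A^\vee \otimes \Lambda$ in which the quotient map is $\Lambda^r \to \bigoplus_i \IZ/e_i$, where $e_1 \mid \cdots \mid e_r$ and the $e_i$ are odd if $\Lambda = \IZ[1/2]$. The integer $e_1$ divides all values of the pairing on $A$, so $e_1 \in \{1,3\}$. Put $n := e_r$.

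Over a local ring, two surjections from a finite free module onto the same module differ by an automorphism of the free module. Applying this to the local factors of $\IZ/n$, we see that the given surjection is the composition of the quotient map with some $g \in \GL_r(\IZ/n)$. We may multiply $g$ on the left by $\mathrm{diag}(c,1,\dots,1)$ for any unit $c \equiv 1 \bmod e_1$. Since $\det g \equiv \pm 1 \bmod e_1$, we can arrange that $\det g = \pm 1$. Then $g$ lifts to $\GL_r(\IZ)$, because $\SL_r(\IZ) \to \SL_r(\IZ/n)$ is onto.
\end{proof}

\subsection{Moduli Spaces and Integrality}
We need two results on hyperk\"ahler fourfolds.
\begin{enumerate}[label=(\Alph*)]
\item \cite[Thm~29.2]{BLMNPS} Let $v \in N(X)$ satisfy $v^2 = 2$. For a $v$-generic stability condition in the distinguished component, the moduli space $M$ of stable objects of $\Ku(X)$ of class $v$ is a smooth projective variety of $\mathrm{K3}^{[2]}$-type, and the Mukai homomorphism $\theta : v^\perp \to \rH^2(M,\IZ)$ is a Hodge isometry.
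\item \cite[Thm~1.6, \S9]{MarkmanSurvey} Let $\varphi : \rH^2(M,\IZ) \sto \rH^2(M',\IZ)$ be a Hodge isometry between projective varieties of $\mathrm{K3}^{[2]}$-type. Then one of $\pm\varphi$ is a parallel transport operator, and is therefore of the form $w \circ g_*$, where $g : M \dashrightarrow M'$ is birational and $w$ is a product of reflections in divisor classes.
\end{enumerate}

\begin{theorem}
\label{thm: family}
For every Hodge isometry $\tau : T(X) \sto T(Y)$, there is a $\Gamma \in \Corr^{-1}(X,F_Y)$ which acts on $T(X)$ as $P_Y \circ \tau$.
\end{theorem}
\begin{proof}
Extend $\tau$ to $\widetilde{\tau} : \wH(X) \sto \wH(Y)$ by Lem.~\ref{lem: extend}. Set $v := \widetilde{\tau}^{-1}(\lambda_1)$ and let $M$ be as in (A). There is a universal object $\shE$ on $X \times M$, a priori twisted by a Brauer class on $M$. Let $G \in \Ku(X)$ be an object of class $\widetilde{\tau}^{-1}(\lambda_2)$. The relative $R\mathscr{H}om(G,\shE)$ is a twisted perfect complex of rank $\pm 1$ on $M$, and its determinant trivializes the Brauer class. So we may take $\shE$ to be untwisted.

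The Mukai homomorphism is induced by the Mukai vector of $\shE$. For $t \in T(X)$ we have $h \cdot t = 0$, so the Todd class of $X$ does not contribute, and $\theta(t) = \pm \ch_3(\shE)(t)$ with a sign independent of $t$. By Thm~\ref{thm: support}(a), the class of $\shE$ is congruent modulo $\shI$ to an element of $\Fil^3$. Let $\Gamma_M \in \CH^3(X \times M)$ be a leading term of the latter. Then $\Gamma_M$ acts on $T(X)$ as $\pm\theta$.

Now let $\varphi$ be the composition
$$ \rH^2(M,\IZ) \xrightarrow{\theta^{-1}} v^\perp \xrightarrow{\ \widetilde{\tau}\ } \lambda_1^\perp \xrightarrow{(\ref{eqn: Fano lattice})} \rH^2(F_Y,\IZ), $$
so that $\varphi \circ \theta = P_Y \circ \tau$ on $T(X)$. Reflections in divisor classes fix the transcendental lattice. Hence by (B) there is a birational map $g : M \dashrightarrow F_Y$ with $g_* = \pm\varphi$ on $\theta(T(X))$. Up to sign, the desired $\Gamma$ is the composition of $\Gamma_M$ with the closure of the graph of $g$.
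\end{proof}

\noindent \textit{Proofs of Thm~\ref{thm: main} and~\ref{thm: Fano}.}
Let $\Gamma$ be as in Thm~\ref{thm: family}. Applying Lem.~\ref{lem: lines} to $\Gamma$ gives Thm~\ref{thm: Fano}.

Next, apply Lem.~\ref{lem: lines} to $\alpha_Y \in \Corr^{-1}(Y,S_Y)$. We obtain $\Theta' \in \Corr^0(F_Y,S_Y)$ such that $\Theta' \circ P_Y = \alpha_Y$ on $T(Y)$. Set
$$ Z := \beta_Y \circ \Theta' \circ \Gamma \in \Corr^0(X,Y). $$
By (\ref{eqn: factor}), $Z$ acts on $T(X)$ as $\beta_Y \circ \alpha_Y \circ \tau = m_Y \tau$.

It remains to prove that $m_X = m_Y$. By symmetry it suffices to show that $m_Y = 1$ implies $m_X = 1$. In this case $Z$ acts on $T(X)$ as $\tau$, and its transpose ${}^t Z$ acts on $T(Y)$ as the adjoint $\tau^{-1}$. So $E := {}^t Z \circ Z$ is the identity on $T(X)$. On the other hand,
$$ E = {}^t(\Theta' \circ \Gamma) \circ ({}^t\beta_Y \circ Z), $$
and ${}^t\beta_Y \circ Z \in \CH^4(X \times S_Y)$ is a cycle of dimension $3$, which cannot dominate $X$. Therefore $E$ is represented by a cycle supported on $D \times X$ for some closed $D \subsetneq X$.

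Consider the K\"unneth components of the class of $\Delta_X - X \times x_0 - E$. The component in $\rH^0 \otimes \rH^8$ is zero, because $E$ does not dominate the first factor. The component in $\rH^4 \otimes \rH^4$ kills $T(X)$, so it lies in $A(X) \otimes A(X)$ by (\ref{eqn: AA}). The remaining ones are integral multiples of $h \times l$, $l \times h$ and $x_0 \times X$. After enlarging $D$, we conclude that $\Delta_X - X \times x_0$ has the same class in $\rH^8(X \times X,\IZ)$ as a cycle supported on $D \times X$. For a cubic fourfold, the existence of such a cohomological decomposition of the diagonal implies the existence of one modulo rational equivalence, by \cite[Thm~1.1]{VoisinCH0}. Hence $m_X = 1$. \qed

\begin{example}
Suppose that $T(X) \cong T(Y)$ and that the only Hodge endomorphisms of $T(X)$ are the integers, as is the case for a very general member $X$ of $\mathcal{C}_d$. Every Hodge morphism $T(X) \to T(Y)$ is then an integral multiple of $\tau$. By (\ref{eqn: AA}) and Thm~\ref{thm: main}, the group of integral Hodge classes on $X \times Y$ modulo algebraic classes has order at most $m_X$. Thus the integral Hodge conjecture holds for $X \times Y$ in all degrees if $4 \nmid d$. If $4 \mid d$, then what we leave undecided is a group of order at most $2$.
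\end{example}

\section{Integral Motives}
\label{sec: motives}

\subsection{Inverse Kernels}
The cycles constructed so far are only known to be inverse to each other on transcendental cohomology. A Fourier--Mukai equivalence gives a relation in $K$-theory.

\begin{lemma}
\label{lem: inverse}
Let $\Phi : \Ku(X) \sto \Ku(Y)$ be a Fourier--Mukai equivalence and let $\xi \in K_0(X \times Y)$ be the class of a kernel. Then there is a $\xi' \in K_0(Y \times X)$ such that $\xi' \circ \xi \equiv [\shO_{\Delta_X}]$ and $\xi \circ \xi' \equiv [\shO_{\Delta_Y}]$ modulo $\shI$.
\end{lemma}
\begin{proof}
Let $\iota_X$ be the inclusion of $\Ku(X)$, with left adjoint $\iota_X^*$ and right adjoint $\iota_X^!$. The projection $\iota_X \iota_X^*$ is the composition of the left mutations through $\shO(2)$, $\shO(1)$ and $\shO$. So it has a kernel whose class is $[\shO_{\Delta_X}]$ modulo $\shI$.

The right adjoint of $\iota_Y \Phi \iota_X^*$ is $\iota_X \Phi^{-1} \iota_Y^!$, and it is again given by a kernel. Precomposing with $\iota_Y \iota_Y^*$, we see that the same is true of $\iota_X \Phi^{-1} \iota_Y^*$. Let $\xi'$ be the class of its kernel. The two compositions of $\iota_Y \Phi \iota_X^*$ and $\iota_X \Phi^{-1} \iota_Y^*$ are isomorphic to $\iota_X \iota_X^*$ and $\iota_Y \iota_Y^*$. By \cite[Thm~1.2]{CS}, kernels of isomorphic functors have isomorphic cohomology sheaves, hence the same class in $K_0$. The lemma follows.
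\end{proof}

\subsection{Proof of Thm~\ref{thm: motive}}
By Thm~\ref{thm: main} we have $m_X = m_Y =: m$. Set $\Lambda := \IZ[1/m]$, and let $\xi, \xi'$ be as in Lem.~\ref{lem: inverse}. By Thm~\ref{thm: support}(b), there are $\eta, \eta' \in \Fil^4$ with $\eta \equiv m\xi$ and $\eta' \equiv m\xi'$ modulo $\shI$. Choose leading terms $z, z'$ and set
$$ u := m^{-1} \pi_Y \circ z \circ \pi_X \in \Corr^0(X,Y)_\Lambda, \qquad u' := m^{-1} \pi_X \circ z' \circ \pi_Y \in \Corr^0(Y,X)_\Lambda. $$
The isometry $\tau_\Phi$ is given by the component in $T(X)_\IQ \otimes T(Y)_\IQ$ of $\ch(\xi)\sqrt{\mathrm{td}(X \times Y)}$. Neither the Todd class nor the elements of $\shI$ affect this component, so $u$ acts on $T(X)$ as $\tau_\Phi$.

We first show that $u$ and $u'$ are inverse up to products of surfaces. The element $\eta' \circ \eta - m^2[\shO_{\Delta_X}]$ lies in $\shI \cap \Fil^4$ and has leading term $z' \circ z - m^2 \Delta_X$. Taking $\ch_4$, we find that this cycle is decomposable in $\CH^4(X \times X)_\IQ$. As $\Delta_Y - \pi_Y$ is decomposable, so is $u' \circ u - \pi_X$. The latter is fixed by $\pi_X$ on both factors, and $\pi_X$ kills $\CH^0(X)$ and $\CH^1(X)$. So only products of two cycles of codimension $2$ survive. The same argument applies on $Y$, and we get
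\begin{equation}
\label{eqn: almost inverse}
u' \circ u - \pi_X \in A(X)_\IQ \otimes A(X)_\IQ, \qquad u \circ u' - \pi_Y \in A(Y)_\IQ \otimes A(Y)_\IQ
\end{equation}
in the rational Chow groups.

Next we correct $u$ so that it becomes an isomorphism on $\rH^4(-,\Lambda)$. In this paragraph all lattices are tensored with $\Lambda$. By (\ref{eqn: almost inverse}), $u$ and $u'$ induce inverse isomorphisms between $T(X)$ and $T(Y)$, and between the torsion-free modules $\rH^4(X)/A(X)$ and $\rH^4(Y)/A(Y)$. Hence $u$ induces an isomorphism from $D_{A(X)} = \rH^4(X)/(A(X) + T(X))$ to $D_{A(Y)}$. Let $\bar{u} : A(X)^\vee \to A(Y)^\vee$ be the map induced by $u$ on the quotients by the transcendental lattices. Its composition with $A(Y)^\vee \to D_{A(Y)}$ is onto. The lattices $A(X)$ and $A(Y)$ have the same rank, and $A(Y)$ contains the class $h^2$ of square $3$. By Lem.~\ref{lem: lift}, there is a
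$$ w \in \Hom(A(X)^\vee, A(Y)) = A(X) \otimes A(Y) $$
such that $\bar{u} + w$ is an isomorphism. Regard $w$ as a cycle and set $f := u + w$. Then $f$ acts as $\tau_\Phi$ on $T(X)$ and is bijective on the quotients, so it is an isomorphism $\rH^4(X,\Lambda) \sto \rH^4(Y,\Lambda)$. Its inverse agrees with $u'$ on $T(Y)$. By (\ref{eqn: AA}), this inverse is induced by $f' := u' + w'$ for some $w' \in A(Y) \otimes A(X)$.

Finally, consider $\epsilon := f' \circ f - \pi_X \in \CH^4(X \times X)_\Lambda$. By (\ref{eqn: almost inverse}), its image in the rational Chow group lies in $A(X)_\IQ \otimes A(X)_\IQ$. This space injects into cohomology, where $\epsilon$ vanishes. So $\epsilon$ is torsion. It is fixed by $\pi_X$ on both factors, so it is zero by Cor.~\ref{cor: vanishing}(b), since $m$ is invertible in $\Lambda$. In the same way $f \circ f' = \pi_Y$. Thus $f$ is an isomorphism of motives $(X,\pi_X) \sto (Y,\pi_Y)$ with coefficients in $\Lambda$. On both sides the complementary summand is $\mathbf{1} \oplus \mathbf{L} \oplus \mathbf{L}^3 \oplus \mathbf{L}^4$, where $\mathbf{L}$ is the Lefschetz motive. Adding its identity to $f$ gives the desired isomorphism $\fh(X) \sto \fh(Y)$. \qed

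\begin{thebibliography}{99}
\small

\bibitem{Add} N.~Addington, \emph{On two rationality conjectures for cubic fourfolds}, Math. Res. Lett. 23 (2016).

\bibitem{AT} N.~Addington and R.~Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).

\bibitem{ACP} A.~Auel, J.-L.~Colliot-Th\'el\`ene and R.~Parimala, \emph{Universal unramified cohomology of cubic fourfolds containing a plane}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris 301 (1985).

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

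\bibitem{CS} A.~Canonaco and P.~Stellari, \emph{Non-uniqueness of Fourier--Mukai kernels}, Math. Z. 272 (2012).

\bibitem{FV} L.~Fu and C.~Vial, \emph{Cubic fourfolds, Kuznetsov components, and Chow motives}, Doc. Math. 28 (2023).

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Huy} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. 153 (2017).

\bibitem{MarkmanSurvey} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011.

\bibitem{MarkmanIsog} E.~Markman, \emph{Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. 160 (2024).

\bibitem{MM} R.~Miranda and D.~R.~Morrison, \emph{The number of embeddings of integral quadratic forms I, II}, Proc. Japan Acad. Ser. A 61 (1985) and 62 (1986).

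\bibitem{Mukai} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.

\bibitem{Murre} J.~P.~Murre, \emph{Applications of algebraic $K$-theory to the theory of algebraic cycles}, in: Algebraic geometry, Sitges 1983, Lecture Notes in Math. 1124, Springer, 1985.

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{OMeara} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{Report} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem{Shen} M.~Shen, \emph{Rationality, universal generation and the integral Hodge conjecture}, Geom. Topol. 23 (2019).

\bibitem{VoisinIHC} C.~Voisin, \emph{Some aspects of the Hodge conjecture}, Jpn. J. Math. 2 (2007).

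\bibitem{VoisinCH0} C.~Voisin, \emph{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. 19 (2017).

\end{thebibliography}

\end{document}
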